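\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\mS}{\mathbb S}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Leb}{\operatorname{Leb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}


\begin{document}
\title[Twisted polynomials, horoballs and volume]{Twisted Alexander polynomials, horoballs\\ and hyperbolic volume}
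\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'enard, Dubois, Heusener and Porti proved that the Alexander polynomials of a cusped hyperbolic three-manifold, twisted by the symmetric powers of the holonomy, grow uniformly on the unit torus at a rate given by the volume. We give a short and elementary proof. We compute the polynomial on the Epstein--Penner decomposition, with norms for which it becomes a ratio of volumes of unit balls, up to a negligible factor. The hyperbolic volume then comes from inclusion--exclusion for horoballs. No analytic torsion, trace formula or Dehn filling is needed, nor any earlier theorem on the growth of torsion.
\end{abstract}

\maketitle

\section{Introduction}

The twisted Alexander polynomial of Lin~\cite{Lin} and Wada~\cite{Wada} is attached to a knot and a linear representation of its group. By work of Kitano~\cite{Kitano} it can be treated as a Reidemeister torsion. A hyperbolic knot $K$ has a distinguished sequence of representations $\rho_n=\Sym^{n-1}\circ\rho$, where $\rho$ lifts the holonomy to $\SL_2(\CC)$. B\'enard, Dubois, Heusener and Porti~\cite{BDHP} showed that the associated polynomials, suitably normalized, satisfy
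$$
\lim_{n\to\infty}\frac{\log|\Delta_K^{\rho_n}(\zeta)|}{n^2}=\frac{\vol(S^3\setminus K)}{4\pi}
$$
uniformly for $\zeta$ in the unit circle $\mS^1$. The case $\zeta=1$ is Goda's reformulation~\cite{Goda} of a theorem of Menal-Ferrer and Porti~\cite{MP}, which in turn rests on M\"uller's theorem for closed manifolds~\cite{Muller}.

We give a new proof of this result, in the generality of~\cite{BDHP}. Throughout, $M$ is a connected, orientable, complete hyperbolic three-manifold of finite volume with $l\geq1$ cusps, and $T_1^2,\dots,T_l^2$ are its peripheral tori. We fix an epimorphism $\alpha\colon\pi_1(M)\to\ZZ^r$ and a lift $\rho\colon\pi_1(M)\to\SL_2(\CC)$ of the holonomy, subject to two conditions.

\begin{Assumption}\label{A1}
The groups $\alpha(\pi_1(T_i^2))$ are infinite cyclic.
\end{Assumption}

Hence $\pi_1(T_i^2)$ has a basis $l_i,m_i$ with $\alpha(l_i)=0$ and $\alpha(m_i)\ne0$.

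\begin{Assumption}\label{A2}
The matrices $\rho(l_i)$ have trace $-2$.
\end{Assumption}

Let $t=(t_1,\dots,t_r)$ and let $\bar\alpha(\gamma)$ be the monomial $t^{\alpha(\gamma)}$. For $n\geq 2$, the twisted Alexander polynomial of~\cite{BDHP} is
\begin{equation}\label{eq:def}
\Delta_M^{\alpha,n}=\frac1{\tor(M,\bar\alpha\otimes\rho_n)\,\delta_1\cdots\delta_l},
\qquad
\delta_i=\begin{cases}1&\text{if $n$ is even,}\\ t^{\alpha(m_i)}-1&\text{if $n$ is odd.}\end{cases}
\end{equation}
Here $\tor$ is the Reidemeister torsion, recalled in~\eqref{eq:tor}. It is determined up to a sign and a monomial, which do not affect its modulus on $(\mS^1)^r$.

\begin{theorem}[\cite{BDHP}]\label{thm:main}
If Assumptions~\ref{A1} and~\ref{A2} hold, then
$$
\lim_{n\to\infty}\frac{\log|\Delta_M^{\alpha,n}(\zeta)|}{n^2}=\frac{\vol(M)}{4\pi},
$$
and the convergence is uniform in $\zeta\in(\mS^1)^r$.
\end{theorem}

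Integration over $(\mS^1)^r$ gives the same limit for the logarithmic Mahler measures.

The proof in~\cite{BDHP} approximates $M$ by closed Dehn fillings. On each of them it combines the Cheeger--M\"uller theorem, the Selberg trace formula, a twisted version of Fried's theorem and the functional equation of Ruelle zeta functions. It also needs a vanishing theorem in $L^2$-cohomology. For untwisted torsion, M\"uller and Rochon~\cite{MR} have another approach, through analytic torsion on the cusped manifold itself. Our proof uses none of these tools or results. Apart from textbook material, its only input is the convex hull construction of Epstein and Penner~\cite{EP}.

\begin{remark}
The methods of~\cite{BDHP} also give an exact formula in terms of Ruelle zeta functions, and the absence of zeros on $(\mS^1)^r$ for every $n\geq2$. Ours gives no exact formula, and it excludes zeros only for large $n$.
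\end{remark}

\subsection*{Summary of the proof}
We realize $\Sym^{n-1}$ on the homogeneous polynomials of degree $n-1$ on $\CC^2$. The vertices of the Epstein--Penner decomposition are vectors $p\in\CC^2$, so each cell $\sigma$ of positive dimension gives a norm on polynomials: the supremum over the set of $\xi$ with $|\det(p,\xi)|\leq1$ for all vertices $p$ of $\sigma$. There are three steps.

\begin{enumerate}[(1)]
\item The number $\Delta_M^{\alpha,n}(\zeta)$ is the determinant of a matrix of size $O(n)$. For the above norms, this matrix and its inverse are bounded by $e^{o(n)}$. So $|\Delta_M^{\alpha,n}(\zeta)|^2$ is an alternating product of volumes of unit balls, up to a factor $e^{o(n^2)}$. The balls do not depend on $\zeta$, which explains the uniformity.
\item The volume of the unit ball of $\sigma$ is governed by an explicit integral $E(\sigma)$ on the sphere.
\item The same integral is the constant term in the volume of the intersection of large horoballs centered at the vertices of $\sigma$. By inclusion--exclusion, the alternating sum of the $E(\sigma)$ is $\vol(M)$.
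\end{enumerate}

Steps (1) and (3) come from the same fact: the cells that lie in a suitable half-space of Minkowski space form an acyclic complex.

Several of the ideas have precedents, although we prove what we use. Bismut, Ma and Zhang~\cite{BMZ} study asymptotic analytic torsion by viewing the coefficients as holomorphic sections of powers of a line bundle. Step (2) is the classical Fekete--Szeg\H{o} argument, see~\cite{ST}, and a very special case of a theorem of Berman and Boucksom~\cite{BB}. Step (3) adapts to horoballs the inclusion--exclusion formulas of Naiman--Wynn~\cite{NW} and Edelsbrunner~\cite{Ed}. It also uses an instance of the relation between renormalized volume and the Liouville action~\cite{Kr,TT,KS}.

\subsection*{Organization of the paper}
Section~\ref{sec:EP} introduces the cell complex and writes $\Delta_M^{\alpha,n}$ as a determinant. Step (1) occupies Section~\ref{sec:estimates}, and steps (2) and (3) occupy Section~\ref{sec:volumes}. They are combined in Section~\ref{sec:proof}.

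\section{The Epstein--Penner complex and twisted Alexander polynomials}\label{sec:EP}

In this section we prove the acyclicity lemma on which the paper rests, and we derive a determinant formula for $\Delta_M^{\alpha,n}$. We identify $\pi_1(M)$ with its image $\Gamma\subset\SL_2(\CC)$ under $\rho$. For $p,\xi\in\CC^2$ we write $p\wedge\xi=\det(p,\xi)$, and $\langle p,\xi\rangle$ for the standard Hermitian product. A nonzero vector and its class in $\PP^1=\partial\HH^3$ are denoted by the same letter.

\subsection{The convex hull}
Minkowski space is the space of Hermitian $2\times2$ matrices, on which $g\in\SL_2(\CC)$ acts by $x\mapsto gxg^*$. The rays of positive definite matrices form the Klein model of $\HH^3$, with base point $o$ the ray of the identity. The ray of $pp^*$ is the point $p$ at infinity. We regard a Hermitian form $Q$ on $\CC^2$ as the linear function on Minkowski space with $Q(pp^*)=Q(p)$.

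A point $x=g\cdot o$ of $\HH^3$ defines the form $Q_x(p)=\|g^{-1}p\|^2$. The set $\{x\mid Q_x(p)\leq L\}$ is a horoball centered at $p$; for $p=(1,0)$ it is the region of height $\geq1/L$ in the upper half-space. If $\|\xi\|=1$ and $x$ lies at distance $\log y$ from $o$ on the ray towards $\xi$, then
\begin{equation}\label{eq:polar}
Q_x(p)=y\,|p\wedge\xi|^2+y^{-1}|\langle p,\xi\rangle|^2 .
\end{equation}

Choose nonzero vectors $p_1,\dots,p_l$ such that $\pi_1(T_i^2)$ fixes $p_i$ up to sign. Let $P$ be the union of the $\Gamma$-orbits of the matrices $p_ip_i^*$.

\begin{theorem}[Epstein--Penner {\cite[\S\S2--3]{EP}}]\label{thm:EP}
The set $P$ is closed and discrete. The compact faces of its closed convex hull form a $\Gamma$-invariant complex $X$ of convex polytopes, with vertex set $P$ and finitely many orbits of cells. Radial projection maps $X\setminus P$ bijectively to $\HH^3$, and it maps the cells to a locally finite tessellation by ideal polyhedra. Every positive definite point of the hull has the form $ax$ with $x\in X$ and $a\geq1$.
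\end{theorem}

For each vertex we fix a vector $p=\gamma_pp_i$ representing it, with $\gamma_p\in\Gamma$, and we call the vertex $p$ as well. Since $\Gamma$ is torsion-free, it acts freely on the cells of positive dimension. Let $\Sigma$ be a set of representatives for their orbits.

For a positive semidefinite form $Q$ and $L>0$, let $X(Q,L)$ be the subcomplex of cells all of whose vertices satisfy $Q(p)\leq L$.

\begin{lemma}\label{lem:acyclic}
If $X(Q,L)$ is not empty, then it has the homology of a point. It is not empty in the following two cases:
\begin{enumerate}[(a)]
\item $Q=Q_x$ and $L\geq L_0$, where $L_0$ does not depend on $x\in\HH^3$;
\item $Q(p)=|p\wedge\xi|^2$ with $\xi\neq0$, and $L>0$ is arbitrary.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a finite nonempty subcomplex of $X(Q,L)$. The convex hull of its vertices in the closed Klein model is an ideal polyhedron; let $\Pi\subset X$ be its preimage under radial projection. A point of $\Pi$ is a convex combination of vertices of $Z$ divided by some $a\geq1$. Hence $Z\subset\Pi\subset\{Q\leq L\}$.

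The polyhedron is covered by finitely many cells. Indeed, it is compact away from its vertices, and near a vertex it is a vertical prism over a compact set, while the tessellation is a vertical prism over a doubly periodic tiling. So $\Pi$ is a contractible subset of $Y\cap\{Q\leq L\}$, for a finite subcomplex $Y$ of $X$.

Now $Y\cap\{Q\leq L\}$ retracts onto $Y\cap X(Q,L)$, as in~\cite{BeBr}. Namely, treat the cells $\sigma$ of $Y$ that are not in $X(Q,L)$ in order of decreasing dimension. Each has a relative interior point where $Q>L$, and projection from that point retracts $\sigma\cap\{Q\leq L\}$ onto $\partial\sigma\cap\{Q\leq L\}$. Thus $Z$ is null-homotopic in $X(Q,L)$, which proves the first assertion.

Case (a) says that sufficiently large cusp neighborhoods cover $M$, and this holds because the complement of the open cusps is compact. For (b) we may assume $\|\xi\|=1$. By (a) and~\eqref{eq:polar}, for every $y\geq1$ some vertex satisfies $|p\wedge\xi|^2\leq L_0/y$.
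\end{proof}

\subsection{The twisted complex}
Put $N=n-1$ and let $V$ be the space of homogeneous polynomials of degree $N$ on $\CC^2$. We abbreviate the polynomial $\xi\mapsto(p\wedge\xi)^N$ to $p^N$. The representation $\bar\alpha\otimes\rho_n$ is realized on $\CC[t^{\pm1}]\otimes V$ by
\begin{equation}\label{eq:action}
(\gamma\cdot f)(\xi)=\bar\alpha(\gamma)f(\gamma^{-1}\xi).
\end{equation}
For $k=1,2,3$, let $C^k$ be the module of equivariant cellular $k$-cochains on $X$ with these coefficients. A cochain is freely determined by its values on $\Sigma$, so the monomials of $V$ give a basis of $C^k$. All determinants refer to these bases.

The cells dual to the edges, faces and polyhedra of the tessellation project to a two-dimensional spine of $M$. The twisted chain complex of this spine, in degrees $2,1,0$, is
$$
C^1\xrightarrow{\ d\ }C^2\xrightarrow{\ d\ }C^3 .
$$
As the Euler characteristic of $M$ vanishes,
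\begin{equation}\label{eq:euler}
\sum_{\sigma\in\Sigma}(-1)^{\dim\sigma}=0 .
\end{equation}
The map $d\colon C^2\to C^3$ is onto after evaluation at any $t\in(\CC^*)^r$. Indeed, its cokernel is the space of coinvariants of~\eqref{eq:action}, and this representation has dimension $n\geq2$ and is irreducible, since $\Gamma$ is Zariski dense. If $s$ is a right inverse of this map over $\CC(t)$, the definition of torsion~\cite{Milnor} reads
\begin{equation}\label{eq:tor}
\tor(M,\bar\alpha\otimes\rho_n)^{-1}=\det\big(d\oplus s\colon C^1\oplus C^3\to C^2\big).
\end{equation}
Both sides are understood to be zero if the complex is not acyclic over $\CC(t)$. For large $n$ this is excluded by Proposition~\ref{prop:estimate}.

\subsection{The peripheral factors}
We next absorb the factors $\delta_i$ of~\eqref{eq:def} into the determinant. Define a $0$-cochain $\tilde\theta_i$, in general not equivariant, by $\tilde\theta_i(p)=\gamma_p\cdot p_i^N=\bar\alpha(\gamma_p)p^N$ on the orbit of $p_i$ and by zero on the other vertices. Let $\theta_i\in C^1$ be the equivariant cochain that agrees with $d\tilde\theta_i$ on the edges in $\Sigma$.

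If $n$ is odd, then $\pi_1(T_i^2)$ fixes $p_i^N$ modulo $\delta_i$. Hence, modulo $\delta_i$, the cochain $\tilde\theta_i$ is equivariant and $\theta_i\equiv d\tilde\theta_i$. It follows that $\delta_i$ divides $d\theta_i$. For $n$ even this is trivially true.

Choose an edge $\sigma\in\Sigma$ with an endpoint $p$ in the orbit of $p_i$, and let $q$ be its other endpoint. The polynomial $q^N$ vanishes at $\xi=q$. So $\theta_j(\sigma)(q)$ equals $\pm\bar\alpha(\gamma_p)(p\wedge q)^N$ for $j=i$, and it is zero for $j\neq i$. The linear forms
\begin{equation}\label{eq:beta}
\beta_i(f)=\frac{f(\sigma)(q)}{\theta_i(\sigma)(q)},\qquad f\in C^1,
\end{equation}
are therefore defined over $\CC[t^{\pm1}]$ and dual to the $\theta_i$. Let $S$ be the map that divides each $\theta_i$ by $\delta_i$ and is the identity on $\bigcap\ker\beta_i$:
\begin{equation}\label{eq:S}
Sf=f+\sum_i(\delta_i^{-1}-1)\beta_i(f)\theta_i,\qquad
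S^{-1}f=f+\sum_i(\delta_i-1)\beta_i(f)\theta_i .
\end{equation}
Since $\delta_i$ divides $d\theta_i$, the entries of $dS$ are Laurent polynomials.

\begin{proposition}\label{prop:det}
The function $\Delta_M^{\alpha,n}$ is a Laurent polynomial. Its value at $\zeta\in(\CC^*)^r$ is $\det(dS\oplus s)$, where $dS$ is evaluated at $\zeta$ and $s$ is any linear right inverse of the evaluation of $d\colon C^2\to C^3$ at $\zeta$.
\end{proposition}

\begin{proof}
Given $\zeta$ and $s$, the map $s(t)=s\circ(d(t)\circ s)^{-1}$ is a right inverse over $\CC(t)$, regular and equal to $s$ at $\zeta$. Since $\det S=\prod\delta_i^{-1}$, formulas~\eqref{eq:def} and~\eqref{eq:tor} give $\Delta_M^{\alpha,n}=\det(dS\oplus s(t))$. So $\Delta_M^{\alpha,n}$ is regular at every point of $(\CC^*)^r$, with the stated value.
\end{proof}

\section{Estimates for the twisted complex}\label{sec:estimates}

In this section we bound $dS\oplus s$ and its inverse. We first contract the complex separately at each point $\xi\in\PP^1$, and then restore holomorphy in $\xi$ by solving a Cauchy--Riemann equation.

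From now on everything is evaluated at $t=\zeta\in(\mS^1)^r$, so that $\bar\alpha$ becomes a unitary character $\chi$. We fix $\lambda\in(1,2)$, which will tend to $1$ at the end. The notation $a\lesssim b$ means $a\leq cb$, for a constant $c$ that may depend on $\lambda$ and on the choices made so far, but \emph{not on $n$ or $\zeta$}.

For a cell $\sigma$ and $\xi\in\CC^2\setminus\{0\}$, and for $f\in C^k$, set
$$
|\sigma|_\xi=\max_{p\text{ vertex of }\sigma}|p\wedge\xi|,
\qquad
\|f\|=\sup_{\sigma,\,\xi}\frac{|f(\sigma)(\xi)|}{|\sigma|_\xi^{N}} .
$$
We have $|\gamma\sigma|_{\gamma\xi}=|\sigma|_\xi$ and $|\chi|=1$, so the supremum may be restricted to $\sigma\in\Sigma$. Direct sums carry the maximum norm.

\begin{proposition}\label{prop:estimate}
There is $n_0=n_0(\lambda)$ with the following property. If $n\geq n_0$ and no $\delta_i$ vanishes at $\zeta$, then $d\colon C^2\to C^3$ has a linear right inverse $s$ such that $\Phi=dS\oplus s$ is invertible and $\|\Phi^{\pm1}\|\lesssim\lambda^{4n}$.
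\end{proposition}

The proof is given in Subsection~\ref{sub:proofestimate}.

\subsection{A chain homotopy}
For a finite real cellular chain $c$ of $X$, let $|c|_\xi$ be the maximum of $|\sigma|_\xi$ over the cells that occur in $c$, with $|0|_\xi=0$. For $a>0$, the chains with $|c|_\xi\leq a$ are the chains of a subcomplex $X_\xi(a)$, which has the homology of a point by Lemma~\ref{lem:acyclic}(b).

Let $U_\sigma=\{\xi\in\PP^1\mid|\sigma|_\xi\ne0\}$. This is $\PP^1\setminus\{p\}$ if $\sigma$ is a vertex $p$, and $\PP^1$ otherwise. The stabilizer $\Gamma_\sigma$ acts freely on $U_\sigma$, and the quotient is a torus or a sphere. We call a family of chains $c_\xi$ \emph{smooth} if it is locally a combination of finitely many fixed cells with smooth coefficients.

\begin{lemma}\label{lem:homotopy}
There are linear maps $h_\xi\colon C_k(X;\RR)\to C_{k+1}(X;\RR)$, for $\xi\in\PP^1$, with $h_{\gamma\xi}\gamma=\gamma h_\xi$ for $\gamma\in\Gamma$, such that for every cell $\sigma$ the family $h_\xi\sigma$ is smooth on $U_\sigma$ and
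$$
|h_\xi\sigma|_\xi\leq\lambda|\sigma|_\xi,\qquad
|R_\xi\sigma|_\xi\leq\tfrac12|\sigma|_\xi,\qquad\text{where }R_\xi=1-\partial h_\xi-h_\xi\partial .
$$
\end{lemma}

\begin{proof}
Choose $1=\lambda_{-1}<\lambda_0<\dots<\lambda_3=\lambda$. By induction on $k$ we construct $h_\xi$ on $k$-cells, with the constants $\lambda_k$ and $\lambda_k/4$ in place of $\lambda$ and $1/2$. It suffices to treat one $k$-cell $\sigma$ in each orbit. The chain $c_\xi=\sigma-h_\xi\partial\sigma$ has boundary $R_\xi\partial\sigma$, hence
\begin{equation}\label{eq:given}
|c_\xi|_\xi\leq\lambda_{k-1}|\sigma|_\xi,\qquad|\partial c_\xi|_\xi\leq\tfrac14\lambda_{k-1}|\sigma|_\xi .
\end{equation}
We look for a smooth family $b_\xi=h_\xi\sigma$ with
\begin{equation}\label{eq:wanted}
|b_\xi|_\xi\leq\lambda_k|\sigma|_\xi,\qquad|c_\xi-\partial b_\xi|_\xi\leq\tfrac14\lambda_k|\sigma|_\xi .
\end{equation}

We first work near a point $\eta\in U_\sigma$. The family $c_\xi$ is smooth there, unless $\sigma$ is an edge and $\eta$ is one of its endpoints $p$. In that case $|h_\xi p|_\xi\leq\lambda_0|p|_\xi\to0$ as $\xi\to\eta$. Deleting the term $h_\xi p$ from $c_\xi$ then affects neither~\eqref{eq:given} nor~\eqref{eq:wanted} near $\eta$. So we may assume that $c_\xi$ is smooth.

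Put $a=\lambda_{k-1}|\sigma|_\eta$. Only finitely many cells occur in the $c_\xi$ near $\eta$, and their weights are continuous in $\xi$. By~\eqref{eq:given}, for $\xi$ close enough to $\eta$, the chain $c_\xi$ is therefore a relative cycle of the pair $(X_\eta(a),X_\eta(a/4))$. This pair has zero homology. On the finite-dimensional span of these cycles we can thus choose a linear map $B$ with $|Bc|_\eta\leq a$ and $|c-\partial Bc|_\eta\leq a/4$. As $\lambda_k>\lambda_{k-1}$, the family $b_\xi=Bc_\xi$ satisfies~\eqref{eq:wanted} in a smaller neighborhood of $\eta$.

For each $\xi$ the solutions of~\eqref{eq:wanted} form an affine space. So a partition of unity on $U_\sigma/\Gamma_\sigma$ patches the local solutions and their translates into a $\Gamma_\sigma$-equivariant solution on $U_\sigma$. For a vertex $p$ we complete the definition by $h_pp=0$.
\end{proof}

\subsection{The Cauchy--Riemann operator}
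Consider functions on $\CC^2\setminus\{0\}$ with $u(a\xi)=a^Nu(\xi)$ for $a\in\CC^*$, that is, sections of the line bundle $\mathcal O(N)$ on $\PP^1$. Define $Du$, in the sense of distributions, by
$$
\bar\partial u=Du\cdot(\bar\xi_2\,d\bar\xi_1-\bar\xi_1\,d\bar\xi_2).
$$
Then $w=Du$ satisfies $w(a\xi)=a^N\bar a^{-2}w(\xi)$. The operator $D$ commutes with $\SL_2(\CC)$, and it is $\partial/\partial\bar z$ in the chart $\xi=(z,1)$. Its kernel is $V$, by Weyl's lemma. The same formula defines $D$ on functions on $\PP^1$.

Let $n\geq3$. For $0\leq k\leq3$, let $W^k$ and $F^k$ be the Banach spaces of equivariant $k$-cochains $u$ and $w$, with values in measurable functions of these two respective homogeneities, for which the norms
$$
\|u\|=\sup_{\sigma,\,\xi}\frac{|u(\sigma)(\xi)|}{|\sigma|_\xi^{N}}+\|Du\|,
\qquad
\|w\|=\sup_{\sigma,\,\xi}\frac{|w(\sigma)(\xi)|}{|\sigma|_\xi^{N-2}}
$$
are finite. The action is still~\eqref{eq:action}, and suprema in $\xi$ are essential suprema. Note that vertices are now included. The weight of a cell is at least that of its faces, so $\|d\|\lesssim1$ on both complexes. The map $D\colon W^*\to F^*$ commutes with $d$. For $k\geq1$ its kernel in $W^k$ is $C^k$, with the norm defined earlier.

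\begin{lemma}\label{lem:H}
For $n\geq n_0(\lambda)$, each of the complexes $W^*$ and $F^*$ has an operator $H$ of degree $-1$ with $dH+Hd=1$ and $\|H\|\lesssim\lambda^n$.
\end{lemma}

\begin{proof}
Write $h_\xi\sigma=\sum_\tau a_{\sigma\tau}(\xi)\tau$. The surfaces $U_\sigma/\Gamma_\sigma$ are compact and there are finitely many orbits of cells. So each $\xi\in U_\sigma$ lies in the support of a bounded number of the $a_{\sigma\tau}$, and $|a_{\sigma\tau}|\lesssim1$ and $|Da_{\sigma\tau}|\lesssim|\sigma|_\xi^{-2}$. On the support of $a_{\sigma\tau}$ we have $|\tau|_\xi\leq\lambda|\sigma|_\xi$. In particular
\begin{equation}\label{eq:coeff}
|a_{\sigma\tau}|\lesssim1,\qquad|Da_{\sigma\tau}|\lesssim|\tau|_\xi^{-2}.
\end{equation}
Define $(hu)(\sigma)=\sum_\tau a_{\sigma\tau}u(\tau)$, which is again an equivariant cochain. For $u\in W^*$, by~\eqref{eq:coeff} and the Leibniz rule,
$$
|a_{\sigma\tau}u(\tau)|\lesssim\|u\|\,|\tau|_\xi^{N},\qquad
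|D(a_{\sigma\tau}u(\tau))|\lesssim\|u\|\,|\tau|_\xi^{N-2}.
$$
Hence $\|h\|\lesssim\lambda^n$ on $W^*$. (For a vertex $p$ we have computed $D$ away from $p$. This suffices, because an isolated point is removable for a bounded solution of $Du=w$ with $w$ bounded.) On $F^*$ the same bound follows from the first inequality of~\eqref{eq:coeff} alone.

The operator $R=1-dh-hd$ is obtained from $R_\xi$ in the same way. The coefficient of $\tau$ in $R_\xi\sigma$ is $0$ or $1$ plus a bounded number of terms $\pm a_{\sigma'\tau'}$ with $\tau\subset\tau'$. So it also satisfies~\eqref{eq:coeff}, and on its support $|\tau|_\xi\leq\frac12|\sigma|_\xi$. The same computation gives $\|R\|\lesssim2^{-n}$, hence $\|R\|\leq1/2$ for large $n$. As $R$ commutes with $d$, we may take $H=h(1-R)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:G}
The map $D\colon W^1\to F^1$ has a linear right inverse $G$ with $\|G\|\lesssim1$.
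\end{lemma}

\begin{proof}
Let $w\in F^1$ and let $\sigma\in\Sigma$ be an edge with endpoints $p,q$. Write $w(\sigma)=p^Nw_p+q^Nw_q$, where $w_p$ vanishes outside the disc $|p\wedge\xi|\geq|q\wedge\xi|$ and $w_q$ vanishes on it. In unimodular coordinates with $p=(1,0)$, the function $w_p(z,1)$ is bounded by $\|w\|$ and supported in a fixed disc of $\CC$. Its convolution with $1/(\pi z)$ is a function $v_p$ on $\PP^1$ with $Dv_p=w_p$ and $|v_p|\lesssim\|w\|$. Define $v_q$ likewise, and put $(Gw)(\sigma)=p^Nv_p+q^Nv_q$.
\end{proof}

\subsection{Peripheral tori}
In degree zero, $D$ is the Cauchy--Riemann operator of a flat line bundle on each peripheral torus. The factor $\delta_i$ accounts for its lowest Fourier mode.

\begin{lemma}\label{lem:cusp}
There are $e_1,\dots,e_l\in W^0$ such that:
\begin{enumerate}[(a)]
\item $\|\theta_i-de_i\|\lesssim|\delta_i|$;
\item for every $u\in W^0$ there are $c_i\in\CC$ with $\|u-\sum c_ie_i\|+\sum|c_i\delta_i|\lesssim\|Du\|$.
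\end{enumerate}
\end{lemma}

\begin{proof}
The space $W^0$ has one summand for each cusp, so we fix $i$ and take unimodular coordinates with $p_i=(1,0)$. The elements of $\pi_1(T_i^2)$ are the matrices $\gamma=\epsilon_\gamma\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, where $b$ runs over a lattice $\Lambda\subset\CC$ and $\epsilon_\gamma=\pm1$. A cochain in the $i$-th summand amounts to the function $u(z)=u(p_i)(z,1)$, subject to
$$
u(z+b)=\psi(b)u(z),\qquad\psi(b)=\chi(\gamma)\epsilon_\gamma^N .
$$
Its norm is $\|u\|_\infty+\|\partial u/\partial\bar z\|_\infty$.

Choose $\kappa\in\CC$ of least modulus such that $\psi(b)=\exp(\sqrt{-1}\operatorname{Re}(\bar\kappa b))$ on $\Lambda$, and put $e_i(z)=\exp(\sqrt{-1}\operatorname{Re}(\bar\kappa z))$. The number $|\kappa|$ is the distance from $\psi$ to the trivial character in a fixed flat torus, so it is comparable to $|\psi(l_i)-1|+|\psi(m_i)-1|$. For $n$ odd this sum equals $|\delta_i|$. For $n$ even it lies in $[2,4]$, because $\psi(l_i)=-1$ by Assumption~\ref{A2}. In both cases $|\delta_i|\lesssim|\kappa|\lesssim|\delta_i|$.

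(a) On an edge $\sigma\in\Sigma$ we have $\theta_i-de_i=d(\tilde\theta_i-e_i)$. Let $p$ be an endpoint of $\sigma$ in the orbit of $p_i$. After translation by $\gamma_p^{-1}$, its contribution is $\pm(1-e_i(z))$, measured with the weight of the edge $\gamma_p^{-1}\sigma$. There are finitely many such edges, and each satisfies $|\gamma_p^{-1}\sigma|_{(z,1)}\geq\max(1,c|z|)$ for some $c>0$. The claim follows from $|1-e_i(z)|\leq|\kappa||z|$ and $|De_i|=|\kappa|/2$.

(b) Expand $u$ in a Fourier series. The frequencies are $\kappa+\kappa'$, with $\kappa'$ in the dual lattice, and $D$ multiplies the corresponding mode by $\sqrt{-1}(\kappa+\kappa')/2$. Let $c_i$ be the coefficient of $e_i$ and let $v=u-c_ie_i$. Then $|c_i\kappa|\leq2\|Du\|_\infty$, and hence $\|Dv\|_\infty\leq2\|Du\|_\infty$. By minimality $|\kappa+\kappa'|\geq|\kappa'|/2$, so Parseval's identity gives $\|v\|_{L^2(\CC/\Lambda)}\lesssim\|Du\|_\infty$. Finally, the Cauchy--Pompeiu formula on discs, averaged over radii in $[1,2]$, gives $\|v\|_\infty\lesssim\|v\|_{L^2(\CC/\Lambda)}+\|Dv\|_\infty$.
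\end{proof}

\subsection{Proof of Proposition~\ref{prop:estimate}}\label{sub:proofestimate}
We begin with the right inverse. For $g\in C^3$ put
$$
sg=Hg-dGHDHg\in W^2 .
$$
Since $dg=0$, we have $d(sg)=dHg=g$. The cochain $w=DHg$ satisfies $dw=Dg=0$, so $D(sg)=w-dHw=0$. Thus $sg\in C^2$, and $\|s\|\lesssim\lambda^{2n}$.

Next we bound $dS$ from above. The definitions give $\|\theta_i\|\leq2$ and $\|\beta_i\|\leq1$; for the latter, note that $|\sigma|_q=|p\wedge q|$ in~\eqref{eq:beta}. By Lemma~\ref{lem:cusp}(a), $\|d\theta_i\|=\|d(\theta_i-de_i)\|\lesssim|\delta_i|$. So~\eqref{eq:S} yields $\|dS\|\lesssim1$ and $\|S^{-1}\|\lesssim1$. In particular $\|\Phi\|\lesssim\lambda^{2n}$.

To bound $dS$ from below, let $f\in C^1$ and $u=Hf\in W^0$, so that $f=du+Hdf$. Applying $D$ gives $dDu=-DHdf$. In degree zero $Hd=1$, hence
$$
Du=-HDHdf,\qquad\|Du\|\lesssim\lambda^{2n}\|df\| .
$$
Take the $c_i$ of Lemma~\ref{lem:cusp}(b), and set
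$$
f'=f-\sum c_i\theta_i=d\Big(u-\sum c_ie_i\Big)+\sum c_i(de_i-\theta_i)+Hdf .
$$
By that lemma, $\|f'\|+\sum|c_i\delta_i|\lesssim\lambda^{2n}\|df\|$. As $S^{-1}f=S^{-1}f'+\sum c_i\delta_i\theta_i$, we get $\|S^{-1}f\|\lesssim\lambda^{2n}\|df\|$. Replacing $f$ by $Sf$, this says that $\|f\|\lesssim\lambda^{2n}\|dSf\|$.

Now let $x=\Phi(f,g)=dSf+sg$. Then $g=dx$, so $\|g\|\lesssim\|x\|$, and
$$
\|f\|\lesssim\lambda^{2n}\|x-sg\|\lesssim\lambda^{4n}\|x\| .
$$
Thus $\Phi$ is injective. It is bijective by~\eqref{eq:euler}, and $\|\Phi^{-1}\|\lesssim\lambda^{4n}$.\qed

\section{Volumes of unit balls and of horoballs}\label{sec:volumes}

This section relates the unit balls of our norms to the volume of $M$. The twist plays no role here. We represent points of $\PP^1$ by unit vectors, and give $\PP^1$ the round metric of area $4\pi$, with area form $dA$ and Laplacian $\nabla^2$. If $\omega$ is the spherical distance from $\xi$ to $p$, then
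\begin{equation}\label{eq:angle}
|p\wedge\xi|=\|p\|\sin(\omega/2),\qquad|\langle p,\xi\rangle|=\|p\|\cos(\omega/2).
\end{equation}
For $\sigma\in\Sigma$ the weight $|\sigma|_\xi$ never vanishes, so $\varphi(\xi)=\log|\sigma|_\xi$ is a Lipschitz function on $\PP^1$.

\begin{definition}
The \emph{energy} of $\sigma\in\Sigma$ is $\displaystyle E(\sigma)=\int_{\PP^1}\big(\varphi-|\nabla\varphi|^2\big)\,dA$.
\end{definition}

\subsection{Unit balls of polynomials}
Let $\Leb$ be Lebesgue measure on $V$ in the monomial basis, and let $B_\sigma=\{f\in V\mid|f(\xi)|\leq|\sigma|_\xi^N\text{ for all }\xi\}$.

\begin{proposition}\label{prop:balls}
For $\sigma\in\Sigma$,
$$
\lim_{n\to\infty}\frac{\log\Leb(B_\sigma)}{n^2}=\frac12+\frac{E(\sigma)}{2\pi}.
$$
\end{proposition}

\begin{proof}
Put $k(\xi,\eta)=\log|\xi\wedge\eta|-\varphi(\xi)-\varphi(\eta)$. For unit vectors $\xi_1,\dots,\xi_n$, consider the map $V\to\CC^n$ given by $f\mapsto(f(\xi_j)e^{-N\varphi(\xi_j)})_j$. By Vandermonde's formula, the logarithm of the modulus of its determinant is $\sum_{i<j}k(\xi_i,\xi_j)$. Choose the points so that this sum takes its maximal value $K_n$. By Cramer's rule and maximality, the preimages of the standard basis vectors lie in $B_\sigma$. So the image of $B_\sigma$ lies between the polydiscs of radii $1/n$ and $1$, and
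\begin{equation}\label{eq:fekete}
\log\Leb(B_\sigma)=-2K_n+O(n\log n).
\end{equation}

The Laplacian of $\log|p\wedge\xi|$ is $2\pi$ times the Dirac mass at $p$, minus $\frac12dA$. As $\varphi$ is a maximum of such functions, $\mu=\frac1{2\pi}\nabla^2\varphi+\frac1{4\pi}dA$ is a probability measure. Its potential $\int\log|\xi\wedge\eta|\,d\mu(\eta)$ has the same Laplacian as $\varphi$. Therefore $\int k(\xi,\eta)\,d\mu(\eta)$ equals a constant $c$ for all $\xi$. To find $c$ we average in $\xi$, using that $\log|\xi\wedge\eta|$ has mean $-\frac12$, and integrate by parts:
$$
c=-\frac12-\frac1{4\pi}\int\varphi\,dA-\int\varphi\,d\mu=-\frac12-\frac{E(\sigma)}{2\pi}.
$$

By~\eqref{eq:fekete} it remains to show that $2K_n/n^2\to c$. Averaging over points chosen independently with law $\mu$ gives $2K_n\geq n(n-1)c$. For the opposite inequality, use
$$
\log|\xi\wedge\eta|=-\sum_{j\geq1}\frac{|\langle\xi,\eta\rangle|^{2j}}{2j},
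$$
and let $k_J$ be obtained from $k$ by keeping only $J$ terms of this series. The kernels $k_J$ are continuous and decrease to $k$. By Dini's theorem, $c\leq\int k_J(\xi,\eta)\,d\mu(\eta)\leq c+\varepsilon_J$ for all $\xi$, with $\varepsilon_J\to0$. Each kernel $|\langle\xi,\eta\rangle|^{2j}$ is positive semidefinite, so $\iint k_J\,d(\nu-\mu)\,d(\nu-\mu)\leq0$ for every probability measure $\nu$. Expanding gives $\iint k_J\,d\nu\,d\nu\leq c+2\varepsilon_J$. When $\nu$ is the uniform measure on the maximizing points, this yields $2K_n\leq n^2(c+2\varepsilon_J)+O_J(n)$. Let $n\to\infty$ and then $J\to\infty$.
\end{proof}

\subsection{Intersections of horoballs}
For a cell $\sigma$ and $L>0$, let
$$
\Omega_\sigma(L)=\{x\in\HH^3\mid Q_x(p)\leq L\text{ for every vertex $p$ of }\sigma\}.
$$

\begin{lemma}\label{lem:horoballs}
For $\sigma\in\Sigma$ there is a constant $A_\sigma$ such that, as $L\to\infty$,
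$$
\vol\Omega_\sigma(L)=A_\sigma L^2-2\pi\log L+E(\sigma)+o(1).
$$
\end{lemma}

\begin{proof}
For the vertices $p$ of $\sigma$ put $a_p=|p\wedge\xi|^2$ and $b_p=|\langle p,\xi\rangle|^2$, and let $a=\max a_p=e^{2\varphi}$. Let $L$ be large. By~\eqref{eq:polar}, the ray from $o$ towards $\xi$ meets $\Omega_\sigma(L)$ in an initial segment of length $\log y$, where $y=y(\xi)>1$ solves
\begin{equation}\label{eq:radius}
\max_p\,(a_py+b_p/y)=L .
\end{equation}
In polar coordinates,
$$
\vol\Omega_\sigma(L)=\int_{\PP^1}\int_0^{\log y}\sinh^2v\,dv\,dA=\int_{\PP^1}\Big(\frac{y^2-y^{-2}}8-\frac{\log y}2\Big)dA .
$$
Since $a$ is bounded away from zero, $y$ is comparable to $L$, and~\eqref{eq:radius} gives $y=L/a+O(1/L)$ uniformly in $\xi$. Hence $\log y=\log L-2\varphi+o(1)$ uniformly, and $y^2-L^2/a^2$ is uniformly bounded.

For almost every $\xi$ a single vertex $p$ has $a_p=a$. For large $L$ this vertex attains the maximum in~\eqref{eq:radius}. Squaring $ay+b_p/y=L$ and using~\eqref{eq:angle}, we find
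$$
y^2-\frac{L^2}{a^2}\longrightarrow-\frac{2b_p}{a_p}=-2\cot^2(\omega/2)=-8|\nabla\varphi|^2 .
$$
Dominated convergence gives the lemma, with $A_\sigma=\frac18\int a^{-2}dA$.
\end{proof}

\begin{proposition}\label{prop:volume}
We have $\displaystyle\sum_{\sigma\in\Sigma}(-1)^{\dim\sigma}E(\sigma)=\vol(M)$.
\end{proposition}

\begin{proof}
Let $L\geq L_0$ and $x\in\HH^3$. The cells $\sigma$ with $x\in\Omega_\sigma(L)$ are those of $X(Q_x,L)$. This complex is finite, because $P$ is closed and discrete, and it has Euler characteristic $1$ by Lemma~\ref{lem:acyclic}(a). Thus, summing over all cells of $X$,
$$
\sum_\sigma(-1)^{\dim\sigma}\mathbf 1_{\Omega_\sigma(L)}=1\qquad\text{on }\HH^3 .
$$
Integration over a fundamental domain of $\Gamma$ gives
$$
\vol(M)=\sum_{i=1}^l\vol\big(\Omega_{p_i}(L)/\pi_1(T_i^2)\big)+\sum_{\sigma\in\Sigma}(-1)^{\dim\sigma}\vol\Omega_\sigma(L).
$$
Each term of the first sum is the volume of a cusp above height $1/L$, which is exactly a constant times $L^2$. To the second sum we apply Lemma~\ref{lem:horoballs}. The logarithms cancel by~\eqref{eq:euler}, and so, for some constant $A$,
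$$
\vol(M)=AL^2+\sum_{\sigma\in\Sigma}(-1)^{\dim\sigma}E(\sigma)+o(1).
$$
Letting $L\to\infty$ forces $A=0$ and proves the formula.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We now combine the two preceding sections. Set
$$
v_n=\frac12\sum_{\sigma\in\Sigma}(-1)^{\dim\sigma}\log\Leb(B_\sigma),
$$
a number that does not depend on $\zeta$. By Proposition~\ref{prop:balls}, equation~\eqref{eq:euler} and Proposition~\ref{prop:volume},
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac{v_n}{n^2}=\frac1{4\pi}\sum_{\sigma\in\Sigma}(-1)^{\dim\sigma}E(\sigma)=\frac{\vol(M)}{4\pi}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\lambda\in(1,2)$ and $n\geq n_0(\lambda)$. Suppose first that no $\delta_i$ vanishes at $\zeta$. Let $\Phi$ be the map of Proposition~\ref{prop:estimate}, so that $\|\Phi^{\pm1}\|\leq K=c_\lambda\lambda^{4n}$ with $c_\lambda$ independent of $n$ and $\zeta$. The unit ball $B^k$ of $C^k$ is the product of the $B_\sigma$ over the $k$-cells in $\Sigma$, and
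$$
K^{-1}B^2\subset\Phi(B^1\times B^3)\subset KB^2 .
$$
By Proposition~\ref{prop:det}, $\Phi$ multiplies Lebesgue measure by $|\det\Phi|^2=|\Delta_M^{\alpha,n}(\zeta)|^2$. If $\Sigma$ contains $b$ cells of dimension two, then $C^2$ has real dimension $2bn$. Comparing volumes, we obtain
\begin{equation}\label{eq:final}
\big|\log|\Delta_M^{\alpha,n}(\zeta)|-v_n\big|\leq bn\log K=4bn^2\log\lambda+bn\log c_\lambda .
\end{equation}

The points where no $\delta_i$ vanishes are dense in $(\mS^1)^r$, because $\alpha(m_i)\neq0$. As $\Delta_M^{\alpha,n}$ is continuous, \eqref{eq:final} holds at every $\zeta\in(\mS^1)^r$. With~\eqref{eq:limit} it gives
$$
\limsup_{n\to\infty}\ \sup_{\zeta\in(\mS^1)^r}\left|\frac{\log|\Delta_M^{\alpha,n}(\zeta)|}{n^2}-\frac{\vol(M)}{4\pi}\right|\leq4b\log\lambda .
$$
The theorem follows by letting $\lambda\to1$.
\end{proof}

\end{document}
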